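\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Problem}{Problem}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\de}{\mathrm{def}_p}
\newcommand{\F}{\mathbb{F}}
\begin{document}
\title[Positive rank gradient by counting equations]
{A $p$-group with positive rank gradient, by counting linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Schlage-Puchta proved that for $d\geq 2$ and $\epsilon>0$ some
$d$-generated $p$-group has rank gradient at least $d-1-\epsilon$. We
derive this from one system of linear equations over $\F_p$. The proof
uses neither presentations of subgroups nor the Nielsen--Schreier
theorem. The same equations show directly that the group is uniformly
non-amenable.
\end{abstract}
\maketitle
MSC-Index: 20F05, 20F50, 20F69

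\section{Introduction and results}

Golod \cite{Golod} answered Burnside's question on torsion groups by
exhibiting an infinite finitely generated $p$-group, that is, a group
in which the order of each element is a power of the prime $p$. Such a
group can even come close to a free group in the number of generators
its subgroups require. Write $d(G)$ for the least number of generators
of a group $G$. For an infinite, finitely generated, residually finite
group $\Gamma$, the rank gradient $\rg(\Gamma)$, which goes back to
Lackenby \cite{Lack}, is the infimum of
$\liminf d(N_i)/(\Gamma:N_i)$ over all sequences $(N_i)$ of normal
subgroups of finite index with trivial intersection. It equals $d-1$
for the free group of rank $d$. The purpose of this note is to give a
simpler proof of the main theorem of Schlage-Puchta \cite{SP}, which we
obtain in the following form.

\begin{Theo}
\label{thm:main}
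For every prime $p$, every integer $d\geq 2$ and every $\epsilon>0$
there is an infinite, residually finite, $d$-generated $p$-group
$\Gamma$ such that
\[
d(\Delta)-1\geq (d-1-\epsilon)(\Gamma:\Delta)
\]
for all subgroups $\Delta$ of finite index. In particular,
$\rg(\Gamma)\geq d-1-\epsilon$.
\end{Theo}

Osin \cite{Osin} independently constructed $p$-groups of positive rank
gradient, as limits of towers of finitely presented groups. The proof
in \cite{SP} introduces the $p$-deficiency, follows it down a chain of
subgroups of index $p$, and compares it with the rank of a Frattini
quotient. The shortest proof known to us is that of Barnea and
Schlage-Puchta \cite[Theorem~3 and Corollary~4]{BS}, in which a lemma
on centralizers and roots replaces the chain. Pappas \cite{Pappas}
gave a variant which adds one relator at a time, and Osin
\cite{OsinSimple} wrote a streamlined account which aims only at
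Golod's theorem. All these arguments start from Schreier's index
formula and keep track of the relators of a subgroup of finite index.

We never rewrite relators in a subgroup. If $\Delta$ has index $n$, the
ways of lifting the action on its cosets to a set $p$ times as large
are described by $dn$ unknowns in $\F_p$. We write down at most
$\epsilon n+d(\Delta)+n-1$ linear equations which force all unknowns to
vanish. There must be at least as many equations as unknowns, and this
is the theorem. No index formula, auxiliary invariant, limit of groups
or property of finite $p$-groups is needed, and $\Delta$ need not be
normal.

The group itself is the one from \cite{SP}. So is the observation that
a relator $w^q$ should cost only $1/q$; see also
\cite[Lemma~2.3]{Osin} and \cite{OO}. The lifted action is the
standard wreath product, or voltage graph, construction \cite{GT}. In
cohomological terms we bound the space of cocycles of a permutation
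module from below, and then verify by hand the part of Shapiro's lemma
that we need. Our contribution is to make the count on the cosets,
where it needs no preparation.

In \cite{SP} and \cite{Osin}, non-amenability is deduced from the
theorem that infinite amenable groups have rank gradient zero
\cite{Lack,AJN}. Our equations give it without that theorem.

\begin{Cor}
\label{Cor}
Let $0<\epsilon<1$, and let $\Gamma$ be the group constructed in the
proof of Theorem~\ref{thm:main}. For every finite generating set $Y$
and every finite non-empty $A\subseteq\Gamma$ we have
\[
|A\cup AY|\geq (d-\epsilon)|A|+1.
\]
Thus $\Gamma$ has no F\o lner sequence, and is not amenable.
\end{Cor}

The first non-amenable residually finite torsion groups are due to
Ershov \cite{Er}, and uniformly non-amenable ones are provided by
\cite{LO} together with \cite{LPV}. The averaging in our proof is a
mod $p$ analogue of an argument of Cheeger and Gromov \cite{CG}, as
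used in \cite[Section~2]{LPV}.

Although Theorem~\ref{thm:main} no longer depends on it, the technical
main result of \cite{SP} also becomes shorter when one looks at cycles
on cosets. Give a non-trivial element of a free group the weight $1/q$,
where $q$ is the largest power of $p$ for which it is a $q$-th power.
The $p$-deficiency $\de(G)$ is the supremum, over all presentations
$G=\langle X|R\rangle$ with $X$ finite and $1\notin R$, of $|X|-1$
minus the total weight of $R$.

\begin{Prop}
\label{prop:multi}
If $G$ is finitely generated and $\Delta$ is any subgroup of finite
index, then $\de(\Delta)\geq(G:\Delta)\,\de(G)$.
\end{Prop}

This is \cite[Theorem~2]{SP} for normal subgroups of index $p$, and was
proved in \cite{BS} for all normal subgroups of finite index. The
general case answers Problem~1 in the arXiv version of \cite{BS}.

\section{Proof of Theorem 1}
\label{sec:proof}

We may assume that $\epsilon<1$. Let $F$ be the free group on a set $X$
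of $d$ letters, list its elements as $w_1,w_2,\ldots$, and choose
powers $q_1,q_2,\ldots$ of $p$ with $\sum 1/q_i\leq\epsilon$. Let $K$
be the intersection of all normal subgroups of finite index in $F$
which contain every $w_i^{q_i}$, and put $\Gamma=F/K$. By definition,
$\Gamma$ is a residually finite $d$-generated $p$-group, and an action
of $F$ on a finite set factors through $\Gamma$ as soon as every
$w_i^{q_i}$ acts trivially.

Let $\Delta\leq\Gamma$ have index $n$ and be generated by $r$ elements.
The group $F$ acts from the right on the set $\Omega$ of right cosets
of $\Delta$; let $\omega_0$ be the coset $\Delta$. Take $dn$ unknowns
$\lambda(\omega,x)\in\F_p$, where $\omega\in\Omega$ and $x\in X$. Each
choice of their values defines an action of $F$ on $\Omega\times\F_p$
by
\begin{equation}
\label{eq:lift}
(\omega,a)x=\big(\omega x,\ a+\lambda(\omega,x)\big)\qquad(x\in X).
\end{equation}
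Applying a word $g\in F$ letter by letter, we get
\[
(\omega,a)g=\big(\omega g,\ a+c(\omega,g)\big),
\]
where $c(\omega,g)$ is a signed sum of unknowns, hence a linear form in
$\lambda$. We impose two families of equations.
\begin{itemize}
\item[(A)] For each $i$ and each cycle of $w_i$ on $\Omega$ of length
exactly $q_i$, pick one point $\omega$ of the cycle and require
$c(\omega,w_i^{q_i})=0$. These are at most
$\sum n/q_i\leq\epsilon n$ equations.
\item[(B)] Pick words representing the $r$ generators of $\Delta$, and
words representing the $n-1$ cosets other than $\Delta$. For each of
these words $g$ require $c(\omega_0,g)=0$. These are $r+n-1$ equations.
\end{itemize}

\emph{If {\rm(A)} holds, then \eqref{eq:lift} is an action of
$\Gamma$.} Write $w=w_i$ and $q=q_i$, and consider a cycle of $w$ on
$\Omega$. Its length $\ell$ divides $q$, since $w^q\in K$. Let $\omega$
be a point of the cycle, the one picked in (A) if $\ell=q$. Then
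$w^\ell$ shifts the fibre $\{\omega\}\times\F_p$ by $c(\omega,w^\ell)$,
so $w^q$ shifts it by $(q/\ell)\,c(\omega,w^\ell)$. This shift is zero:
by (A) if $\ell=q$, and because $p$ divides $q/\ell$ if $\ell<q$. As
$w$ preserves the fixed point set of $w^q$, all fibres over the cycle
are fixed pointwise by $w^q$. Hence every $w_i^{q_i}$ acts trivially,
as required.

\emph{If {\rm(A)} and {\rm(B)} hold, then $\lambda=0$.} By (B), the
generators of $\Delta$ fix $(\omega_0,0)$, and the representative of a
coset $\omega$ sends $(\omega_0,0)$ to $(\omega,0)$. So the
$\Gamma$-orbit of $(\omega_0,0)$ is exactly $\Omega\times\{0\}$. An
orbit is invariant, and \eqref{eq:lift} gives $\lambda(\omega,x)=0$ for
all $\omega$ and $x$.

A homogeneous linear system with only the zero solution has at least as
many equations as unknowns. Therefore
\[
dn\leq\epsilon n+r+n-1,
\]
that is, $r-1\geq(d-1-\epsilon)n$. In particular no subgroup of finite
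index is trivial, so $\Gamma$ is infinite. The bound for $\rg(\Gamma)$
follows by taking $\Delta=N_i$.\qed

\section{Proofs of the other statements}

We first prove Corollary~\ref{Cor}. By residual finiteness there is a
normal subgroup $\Delta$ of finite index $n$ such that $A$ maps
injectively to $\Omega=\Gamma/\Delta$. Let $Z$ be the space of
solutions of (A) for this subgroup, so that $\dim Z\geq(d-\epsilon)n$.
Each $\lambda\in Z$ defines an action of $\Gamma$. Hence $c(\omega,g)$
is a well-defined linear form on $Z$ for $g\in\Gamma$, and
\begin{equation}
\label{eq:cocycle}
c(\omega,gh)=c(\omega,g)+c(\omega g,h).
\end{equation}
It follows that the forms $c(\omega,y)$ with
$(\omega,y)\in\Omega\times Y$ span all the forms $c(\omega,g)$. Among
these are the coordinates $\lambda(\omega,x)$, so they span the dual of
$Z$. Choose $I\subseteq\Omega\times Y$ indexing a basis of the dual.

Each $a\in A$ permutes $\Omega$, so there are $|A||I|$ triples
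$(\omega,a,y)\in\Omega\times A\times Y$ with $(\omega a,y)\in I$. Some
$\omega$ occurs in at least $|A||I|/n\geq(d-\epsilon)|A|$ of them. For
this $\omega$ the points $\omega a$, $a\in A$, are distinct, so we have
found at least $(d-\epsilon)|A|$ linearly independent forms
$c(\omega a,y)$. By \eqref{eq:cocycle},
\[
c(\omega a,y)=c(\omega,ay)-c(\omega,a).
\]
The differences of the forms $c(\omega,b)$ with $b\in A\cup AY$ span a
space of dimension at most $|A\cup AY|-1$. This proves the inequality,
and non-amenability follows from $d-\epsilon>1$.\qed

\medskip

We turn to Proposition~\ref{prop:multi}. Let $G=\langle X|R\rangle$,
let $F$ be the free group on $X$, and let $H\leq F$ be the preimage of
$\Delta$, of index $n$. Here we do use Schreier's formula: $H$ is free
of rank $(|X|-1)n+1$. Let $w^q\in R$ be a relator of weight $1/q$. For
each cycle of $w$ on the right cosets of $H$, choose a coset $Ht$ in
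the cycle. The length $\ell$ of the cycle divides $q$, and
$tw^\ell t^{-1}\in H$. Thus
\[
tw^qt^{-1}=(tw^\ell t^{-1})^{q/\ell}
\]
has weight at most $\ell/q$ in $H$. The cycle lengths add up to $n$, so
these elements have total weight at most $n/q$. Every element of $F$
can be written as $htw^j$ with $h\in H$, $j\in\mathbb{Z}$ and $t$ one
of the chosen elements. Hence every $F$-conjugate of $w^q$ is conjugate
in $H$ to one of the $tw^qt^{-1}$. Doing this for all relators gives a
presentation of $\Delta$ on $(|X|-1)n+1$ generators, whose total weight
is at most $n$ times that of $R$. The claim follows on taking the
supremum over all presentations of $G$.\qed

\section{Problems}

The proof in Section~\ref{sec:proof} sees $\Delta$ only through its
homomorphisms to $\F_p$. Indeed, a solution of (A) makes $\Delta$ act
on $\{\omega_0\}\times\F_p$ by shifts, and this defines a linear map
from the solution space to $\Hom(\Delta,\F_p)$. An element of its
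kernel satisfies the first $r$ equations of (B), so the kernel has
dimension at most $n-1$. We obtain
\[
\dim\Hom(\Delta,\F_p)\geq(d-1-\epsilon)(\Gamma:\Delta)+1,
\]
which is the kind of estimate on which the subgroup growth bounds of
\cite{SP} rest. We do not know whether anything is lost by looking only
at such homomorphisms.

\begin{Problem}
For the groups $\Gamma$ of Section~\ref{sec:proof}, decide whether
$\rg(\Gamma)$ equals the infimum of
$\dim\Hom(\Delta,\F_p)/(\Gamma:\Delta)$ over all subgroups $\Delta$ of
finite index.
\end{Problem}

\end{document}
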